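\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\trace}{\operatorname{Trace}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hitting times of interacting Brownian motions: a short proof]
{A short proof of the Sabot--Zeng theorem on hitting times of interacting
drifted Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

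\begin{abstract}
A Brownian motion with negative drift, started above $0$, reaches $0$ at an
inverse Gaussian time, and given this time it is a 3-dimensional Bessel
bridge. Sabot and Zeng extended both facts to Brownian motions whose drifts
interact through a conductance network. The hitting times are then described
by the random potential of the Vertex Reinforced Jump Process. We give a short
proof of their theorem, including existence and uniqueness of the process. It
rests on two applications of the product rule and on the boundedness of the
paths of a non-negative local martingale. The normalization of the law of the
potential, a main input of the original proof, comes out as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the classical description of a Brownian motion run until
it hits $0$. Recall that the 3-dimensional Bessel bridge from $\theta>0$ to
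$0$ on $[0,T]$ is the norm of a Brownian bridge in $\R^3$, of duration $T$,
from a point of norm $\theta$ to the origin. It is a.s.\ positive on $[0,T)$.

\begin{theoA}[{\cite[Theorem 3.1]{Wil}; see also
\cite[Chapter VII, \S4]{RY}}]\label{thmA}
Let $B$ be a standard real Brownian motion, $\theta>0$ and $\eta\ge0$. The
first zero $T$ of $X(t)=\theta+B(t)-\eta t$ is a.s.\ finite and has law
\begin{equation}\label{IG}
\frac{\theta}{\sqrt{2\pi t^3}}
\exp\Big(-\frac{(\theta-\eta t)^2}{2t}\Big)\one_{t>0}\,dt .
\end{equation}
Given $T$, the path $(X(t))_{0\le t\le T}$ is a 3-dimensional Bessel bridge
from $\theta$ to $0$.
\end{theoA}

Sabot and Zeng \cite{SZ} discovered a version of this statement with one
Brownian motion at each vertex of a finite network. The law \eqref{IG} is
replaced by a multivariate law, introduced by Sabot, Tarr\`es and Zeng
\cite{STZ} for the study of the Vertex Reinforced Jump Process (VRJP) and
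extended by Letac and Weso{\l}owski \cite{LW}. That this law has total mass
one is a theorem in its own right. In its various forms it has been proved by
supersymmetry \cite{DSZ}, through the long-time behaviour of the VRJP
\cite{ST}, by a Cholesky decomposition \cite{STZ}, and by induction on the
number of vertices \cite{LW}.

The theorem of Sabot and Zeng underlies the multi-dimensional Matsumoto--Yor
theorems of G\'erard, Rapenne, Sabot and Zeng \cite{GRSZ} and, through them,
Sabot's recent comparison of the $\mathbb H^{2|2}$ model with the Anderson
model \cite{Sab}. These works take the theorem as an input, and the proof in
\cite{SZ} is the only one we know of.

The purpose of this note is to give a simpler one. Apart from
Theorem~\ref{thmA}, which is also used in \cite{SZ}, we need only textbook
stochastic calculus and the Perron--Frobenius theorem. No property of the
multivariate law is assumed.

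\section{Statement of the main result}

\subsection{The random potential of the VRJP}

Throughout, $V=\{1,\dots,N\}$ and $W=(W_{i,j})_{i,j\in V}$ is a symmetric
matrix with non-negative entries. Its diagonal need not vanish, and it need
not be irreducible. We fix $\theta\in(0,\infty)^V$ and $\eta\in[0,\infty)^V$.

A vector is identified with the corresponding diagonal matrix whenever it is
used as an operator. Inequalities between vectors, and expressions such as
$\frac1{2T}$, $t\wedge T$ or $\one_{t<T}$, are read coordinate by coordinate.
We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean scalar product
and norm.

For $\beta\in\R^V$, put $H_\beta=2\beta-W$, and write $H_\beta>0$ if this
matrix is positive definite. Let
$\nu_V^{W,\theta,\eta}(d\beta)=f_W(\beta)\,d\beta$, where
\begin{equation}\label{fW}
f_W(\beta)=\one_{H_\beta>0}\Big(\frac2\pi\Big)^{N/2}
\exp\Big(-\frac12\ip{\theta}{H_\beta\theta}
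-\frac12\ip{\eta}{H_\beta^{-1}\eta}+\ip{\eta}{\theta}\Big)
\frac{\prod_{i\in V}\theta_i}{\sqrt{\det H_\beta}} .
\end{equation}
For the moment this is only a positive measure, carried by $(0,\infty)^V$.

\subsection{Brownian motions with interacting drifts}

For $u\in[0,\infty)^V$, put
\[
K_u=\Id-uW .
\]
This matrix has the same eigenvalues as the symmetric matrix
$\Id-\sqrt u\,W\sqrt u$, and we write $K_u>0$ when they are all positive. If
every $u_i$ is positive, then $K_u=uH_{\frac1{2u}}$ and
$\Id-\sqrt u\,W\sqrt u=\sqrt u\,H_{\frac1{2u}}\sqrt u$, so $K_u>0$ is
equivalent to $H_{\frac1{2u}}>0$.

Let $B=(B_i)_{i\in V}$ be a standard $N$-dimensional Brownian motion under a
probability $\PP$. The S.D.E.\ of Sabot and Zeng is
\begin{equation}\label{SDE}
Y_i(t)=\theta_i+\int_0^t\one_{s<T_i}\,dB_i(s)
-\int_0^t\one_{s<T_i}\,(W\psi(s))_i\,ds,\qquad i\in V,
\end{equation}
where
\[
\psi(t)=K_{t\wedge T}^{-1}Y(t),\qquad
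T_i=\inf\{t\ge0:\ Y_i(t)=t\eta_i\}.
\]
We set $X(t)=Y(t)-(t\wedge T)\eta$. Thus $X_i$ starts at $\theta_i$, is
positive before time $T_i$, and stays at $0$ from then on.

\begin{lem}[{cf.\ \cite[Lemma 1]{SZ}}]\label{lem-sde}
Equation \eqref{SDE} has a pathwise unique solution, defined for all $t\ge0$.
Almost surely, $K_{t\wedge T}>0$ for all $t$, every $T_i$ is finite, and
$H_{\frac1{2T}}>0$.
\end{lem}

\begin{thm}[{\cite[Theorem 1]{SZ}}]\label{main}
The solution of \eqref{SDE} has the following properties.
\begin{enumerate}[(i)]
\item The law of $\big(\frac1{2T_i}\big)_{i\in V}$ is
$\nu_V^{W,\theta,\eta}$. In particular, this measure has total mass one.
\item Given $T=(T_i)_{i\in V}$, the paths $(X_i(t))_{0\le t\le T_i}$,
$i\in V$, are independent, and the $i$-th one is a 3-dimensional Bessel bridge
from $\theta_i$ to $0$ on $[0,T_i]$.
\end{enumerate}
\end{thm}

\subsection{Relation with the proof of Sabot and Zeng}

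We refer to \cite{SZ} with the numbering of its arXiv version. The proof there
starts from the mixture of Bessel bridges and recovers the S.D.E. This
requires the conditional expectation, at each time $t$, of the density of the
mixture with respect to independent Brownian motions. To compute it, one
introduces deformed parameters $\widetilde W^{(t)}$ and
$\widetilde\eta^{(t)}$, factorizes the density by a series of matrix
identities (Lemmas~2 and~4 there), and applies the normalization theorem for
$\nu$ with the deformed parameters. Well-posedness of the S.D.E.\ is proved
separately, by a time change, a comparison argument and an induction on $N$
(Section~5 there).

We go from the S.D.E.\ to the mixture, so that there is no conditional
expectation to compute. The product rule, applied to $\ip{Y}{W\psi}$, puts the
Girsanov exponential of \eqref{SDE} in a closed form \eqref{key}, which we use
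twice. Since $\psi$ is a non-negative local martingale, \eqref{key} prevents
$\det K_{t\wedge T}$ from reaching $0$, and this gives Lemma~\ref{lem-sde}.
After the last hitting time, \eqref{key} equals $f_0/f_W$, and this gives
Theorem~\ref{main}. The normalization theorem, the deformed parameters with
their matrix identities, and the time change are no longer needed.

Two ideas are taken from \cite{SZ}. One is to compare $X$ with independent
Brownian motions by Girsanov's theorem; our formula \eqref{key} takes the
place of their Lemma~4. The other is the equation \eqref{dpsi} for $\psi$,
which is in their Lemma~1(iii) and which we prove again. The principle that
non-explosion makes a localized Girsanov density integrate to one is
classical, see \cite[\S3.7]{McK}. The Abelian properties, which are deduced
from Theorem~\ref{main} in \cite{SZ}, are not discussed here.

\subsection{Organization of the paper}

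Section~\ref{sec-key} constructs the solution up to its lifetime and contains
all the It\^o calculus. Lemma~\ref{lem-sde} is proved in
Section~\ref{sec-sde}, and Theorem~\ref{main} in Section~\ref{sec-main}.

\section{Key formulas}\label{sec-key}

We begin with a standard fact on non-negative matrices.

\begin{lem}\label{lem-PF}
Let $T\in[0,\infty]^V$ and $t\ge0$. Then $K_{t\wedge T}>0$ if and only if
$\det K_{s\wedge T}>0$ for all $s\le t$. In that case $K_{t\wedge T}^{-1}$ has
non-negative entries.
\end{lem}

\begin{proof}
The entries of $(s\wedge T)W$ are non-negative, continuous and non-decreasing
in $s$. Hence its spectral radius $r(s)$ is continuous and non-decreasing,
with $r(0)=0$, and it is an eigenvalue by the Perron--Frobenius theorem. Both
conditions therefore say that $r(t)<1$, and then
$K_{t\wedge T}^{-1}=\sum_{k\ge0}((t\wedge T)W)^k$.
\end{proof}

Put $M_i(t)=B_i(t\wedge T_i)$. From one hitting time to the next, $t\wedge T$
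is a known affine function of $t$. So for each continuous path of $B$,
\eqref{SDE} is a linear ordinary differential equation for $Y-M$, whose
coefficients are continuous as long as $K_{t\wedge T}$ is invertible. We solve
it and restart at each hitting time, at most $N$ times. This gives a unique
solution, continuous and adapted, on $[0,\zeta)$, where
\[
\zeta=\inf\{t\ge0:\ \det K_{t\wedge T}=0\}\in(0,\infty],
\]
and $T_i=\infty$ if $X_i$ does not vanish before $\zeta$. The time $\zeta$ is
announced by the stopping times
$\zeta_n=n\wedge\inf\{t:\det K_{t\wedge T}\le 1/n\}$, and stochastic calculus
on $[0,\zeta)$ means calculus on each $[0,\zeta_n]$. For $t<\zeta$, define
\begin{equation}\label{defL}
b(t)=\one_{t<T}\,W\psi(t),\qquad
L_t=\exp\Big(\int_0^t\ip{b(s)}{dB(s)}-\frac12\int_0^t|b(s)|^2\,ds\Big).
\end{equation}

\begin{lem}\label{lem-key}
On $[0,\zeta)$, we have
\begin{equation}\label{dpsi}
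d\psi(t)=K_{t\wedge T}^{-1}\,dM(t)
\end{equation}
and
\begin{equation}\label{key}
L_t=\sqrt{\det K_{t\wedge T}}\;
\exp\Big(\frac12\ip{Y(t)}{W\psi(t)}-\frac12\ip{\theta}{W\theta}\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $K=K_{t\wedge T}$. Both $K$ and $K^{-1}$ are continuous and locally of
finite variation, and $dK=-\one_{t<T}W\,dt$. Thus \eqref{SDE} reads
\[
dY=dM-b\,dt=dM+(dK)\psi .
\]
The product rule applied to $Y=K\psi$ gives $dY=K\,d\psi+(dK)\psi$, and
\eqref{dpsi} follows.

Now apply the product rule to $\ip{Y}{W\psi}$. The matrices $W$ and
$WK=W-W(t\wedge T)W$ are symmetric, and $\ip{W\psi}{dM}=\ip{b}{dB}$. So, with
$[\cdot,\cdot]$ denoting covariation, the three terms are
\begin{align*}
\ip{dY}{W\psi}&=\ip{b}{dB}-|b|^2\,dt,\\
\ip{Y}{W\,d\psi}&=\ip{WK\psi}{d\psi}=\ip{W\psi}{K\,d\psi}=\ip{b}{dB},\\
\sum_{i\in V}d[Y_i,(W\psi)_i]&=\sum_{i\in V}\one_{t<T_i}(WK^{-1})_{i,i}\,dt
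=-\trace\big((dK)K^{-1}\big)=-d\log\det K .
\end{align*}
Adding them, we get
\[
d\big(\ip{Y}{W\psi}+\log\det K\big)=2\ip{b}{dB}-|b|^2\,dt=2\,d\log L .
\]
Since $Y(0)=\psi(0)=\theta$ and $K_0=\Id$, this is \eqref{key}.
\end{proof}

\begin{rmk}
Formula \eqref{key} is easy to guess. When $W$ is positive definite,
$WK_u^{-1}=(W^{-1}-u)^{-1}$, so $1/L_t$ is proportional to the centred
Gaussian density with covariance $W^{-1}-(t\wedge T)$, evaluated at $Y(t)$.
For $N=1$ this is the usual density of a Brownian bridge with respect to
Brownian motion.
\end{rmk}

\section{Basic properties of the S.D.E.: proof of
Lemma~\ref{lem-sde}}\label{sec-sde}

On $[0,\zeta)$ we have $Y=X+(t\wedge T)\eta\ge0$, hence $\psi\ge0$ by
Lemma~\ref{lem-PF}. By \eqref{dpsi}, $\psi_i(\cdot\wedge\zeta_n)$ is then a
non-negative continuous local martingale started at $\theta_i$. The maximal
inequality gives, on letting $n\to\infty$,
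\[
\PP\Big(\sup_{t<\zeta}\psi_i(t)>a\Big)\le\frac{\theta_i}{a},\qquad a>0 .
\]
So the paths of $\psi$ and $b$ are a.s.\ bounded on $[0,\zeta)$. If we put
$b=0$ on $[\zeta,\infty)$, then \eqref{defL} defines a process $L$ which is
continuous and positive on the whole of $[0,\infty)$.

On the event $\{\zeta<\infty\}$, the process $Y=K_{t\wedge T}\psi$ is bounded
on $[0,\zeta)$ as well, while $\det K_{t\wedge T}\to0$ as $t\uparrow\zeta$.
Then \eqref{key} gives $L_\zeta=0$, which is impossible. Hence $\zeta=\infty$
a.s., and $K_{t\wedge T}>0$ for all $t$ by Lemma~\ref{lem-PF}.

Finally, $b\ge0$ and $\eta\ge0$, so $0<X_i(t)\le\theta_i+B_i(t)$ for $t<T_i$.
Therefore every $T_i$ is a.s.\ finite. Taking $t=\max_iT_i$ gives $K_T>0$,
that is, $H_{\frac1{2T}}>0$. \qed

\section{Proof of Theorem~\ref{main}}\label{sec-main}

\subsection{The case $W=0$}

Let $\CC$ be the set of continuous paths $x:[0,\infty)\to[0,\infty)^V$ started
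at $\theta$ such that each coordinate $x_i$ has a finite first zero $T_i(x)$
and stays at $0$ afterwards. Put $\beta(x)=\frac1{2T(x)}$. For
$\beta\in(0,\infty)^V$, let $\BB_\beta$ be the law on $\CC$ of independent
3-dimensional Bessel bridges from $\theta_i$ to $0$ on
$[0,\frac1{2\beta_i}]$, extended by $0$. Since $\BB_\beta$ is carried by
$\{x:\beta(x)=\beta\}$, both parts of the theorem follow from the identity
\begin{equation}\label{goal}
\PP(X\in\cdot\,)=\int\BB_\beta(\cdot)\,f_W(\beta)\,d\beta .
\end{equation}

Let $\PP^0$ be the law on $\CC$ of the independent processes
$\theta_i+B_i(t)-\eta_it$, each stopped at its first zero. Under the change of
variables $t_i=\frac1{2\beta_i}$, $|dt_i|=2t_i^2\,d\beta_i$, the product of
the laws \eqref{IG} becomes $f_0(\beta)\,d\beta$, where $f_0$ is \eqref{fW}
with $W=0$. So Theorem~\ref{thmA} says that
\begin{equation}\label{free}
\PP^0=\int\BB_\beta\,f_0(\beta)\,d\beta .
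\end{equation}
The function $f_0$ is positive on $(0,\infty)^V$, and we may set
\[
D(x)=\frac{f_W(\beta(x))}{f_0(\beta(x))},\qquad x\in\CC .
\]
By \eqref{free}, the right-hand side of \eqref{goal} is the measure
$D\cdot\PP^0$. We must show that this is the law of $X$.

\subsection{The final value of $L$}

Let $t\ge\max_iT_i$ and $\beta=\frac1{2T}$. Then $Y(t)=T\eta$ and
$K_{t\wedge T}=TH_\beta$. Hence $\psi(t)=H_\beta^{-1}\eta$ and
$W\psi(t)=T^{-1}\psi(t)-\eta$. Substituting in \eqref{key} and comparing with
\eqref{fW}, we find
\begin{equation}\label{final}
L_t=\sqrt{\det(TH_\beta)}\,
\exp\Big(\frac12\ip{\eta}{H_\beta^{-1}\eta}-\frac12\ip{\eta}{T\eta}
-\frac12\ip{\theta}{W\theta}\Big)
=\frac{f_0(\beta)}{f_W(\beta)}=\frac1{D(X)} .
\end{equation}

\subsection{Change of measure}

The process $L$ need not be a martingale, so we localize. For $x\in\CC$ and
$n\ge1$, let
\[
\sigma_n(x)=\inf\big\{t\ge0:\ t+|x(t)|\ge n\ \text{ or }\
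\det K_{t\wedge T(x)}\le 1/n\big\},
\]
and let $A_n=\{x\in\CC:\ \max_iT_i(x)\le\sigma_n(x)\}$. The sets $A_n$
increase to
\[
A=\{x:\ \det K_{t\wedge T(x)}>0\text{ for all }t\}=\{x:\ H_{\beta(x)}>0\},
\]
where the second equality is Lemma~\ref{lem-PF}. Note that $D=0$ outside $A$,
and that $X\in A$ a.s.\ by Lemma~\ref{lem-sde}.

Fix $n$ and write $\sigma=\sigma_n(X)$. This is a stopping time bounded by
$n$, and by Cramer's rule $|b|$ is bounded on $[0,\sigma)$ by a deterministic
constant. By Novikov's criterion and Girsanov's theorem
\cite[Chapter VIII, \S1]{RY}, $\Q=L_\sigma\cdot\PP$ is a probability
equivalent to $\PP$, under which
\[
B'(t)=B(t)-\int_0^{t\wedge\sigma}b(s)\,ds
\]
is a standard Brownian motion. Let $X'_i$ be the process
$\theta_i+B'_i(t)-\eta_it$ stopped at its first zero. Then $X'$ has law
$\PP^0$ under $\Q$, and $X'=X$ on $[0,\sigma]$ by \eqref{SDE}. As
$t\wedge T(x)$ depends only on the path $x$ up to time $t$, it follows that
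$\sigma_n(X')=\sigma$. The events $\{X\in A_n\}$ and $\{X'\in A_n\}$ are thus
both equal to $\{X(\sigma)=0\}$. On this event $X=X'$ at all times, and
$L_\sigma=1/D(X')$ by \eqref{final}. Hence, for every measurable $F\ge0$ on
$\CC$,
\[
\E\big[F(X)\one_{A_n}(X)\big]
=\E_{\Q}\big[F(X)\one_{A_n}(X)L_\sigma^{-1}\big]
=\E_{\Q}\big[F(X')\one_{A_n}(X')D(X')\big]
=\int_{A_n}FD\,d\PP^0 .
\]
Letting $n\to\infty$, we obtain $\E[F(X)]=\int FD\,d\PP^0$ by monotone
convergence. This is \eqref{goal}, and the theorem is proved. \qed

\end{document}
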